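\documentclass[11pt]{amsart}
\usepackage{amsthm, amsfonts, amssymb}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\theoremstyle{plain}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{thm}[dfn]{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[dfn]{Remark}
\newtheorem{exa}[dfn]{Example}
\numberwithin{equation}{section}

\newcommand{\z}{\mathbb{Z}}
\newcommand{\ep}{\epsilon}
\newcommand{\lam}{\Lambda}
\newcommand{\se}{\subseteq}
\newcommand{\ov}{\overline}
\newcommand{\rH}{\tilde{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\usr}{\operatorname{usr}}
\newcommand{\Lk}{\operatorname{Lk}}
\newcommand{\colim}{\operatorname{colim}}
\newcommand{\hyp}[1]{({\rm H}_{#1})}
\newcommand{\Spp}{\mathit{Sp}}

\begin{document}

\title{Homology stability for unitary groups over polynomial rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
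We prove homology stability for unitary groups over polynomial and Laurent
polynomial rings, in a range that does not depend on the number of variables.
The coefficients form a finite algebra over a finite dimensional noetherian
ring, and the involution sends each variable to itself or to its negative.
If it inverts the variables, such a range need not exist.
\end{abstract}

\maketitle

The purpose of this work is to free homology stability for unitary groups
from the stable rank in the case of polynomial rings. Mirzaii and Van der
Kallen proved that
$H_i(U^\ep_{2n}(R,\lam))\to H_i(U^\ep_{2n+2}(R,\lam))$ is bijective for
$n\ge 2i+\usr(R)+4$, where $\usr(R)$ is the unitary stable rank
\cite{m-vdk}. The constant has since been lowered to $2$ \cite{rww,fri},
and for symplectic groups Sierra and Wahl replaced $2i$ by $3i/2$, again with
a constant that grows with $\usr(R)$ \cite{si-wa}. Better slopes are known
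over many fields and local rings \cite{sp-wa,sch}. But the stable rank of
$\z[x_1,\dots,x_m]$ exceeds $m$ \cite{vas}. So for fixed $n$ these theorems
say nothing about this ring once $m$ is large.

We show that the variables do not count. Let $A$ be a finite algebra with
involution over a commutative noetherian ring of Krull dimension $d$. Adjoin
any set of variables, with $\ov x=\pm x$ for each of them, and invert some of
them. Then the stabilization map is surjective for $n\ge 2i+d+5$ and bijective
for $n\ge 2i+d+6$ (theorem \ref{main}). There is no hypothesis on regularity,
on the residue fields or on $2$, and the stable rank may be infinite.
Example \ref{torus} shows that $\ov x=x^{-1}$ cannot be allowed.

For $K_1$ and $K_2$, results of this type go back to Suslin, Kopeiko and
Tulenbaev \cite{sus,kop,su-ko,tul}; for recent work see \cite{lsv,sin,bha}.
In higher degrees Knudson and Wendt treated one variable over an infinite
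field, using buildings \cite{knu,wen}.

As in \cite{ch,m-vdk}, the work lies in the acyclicity of a complex of
hyperbolic frames. Our argument follows the outline of the Quillen--Suslin
theorem \cite{qui,lam}. In place of commutator calculations we show that the
complexes of lifts of a frame along a suitable ideal have locally constant
homology in the critical degree. In place of Horrocks' theorem we construct a
ring of small unitary stable rank, to which \cite{m-vdk} applies. Patching then
gives the acyclicity, and the stability theorem is deduced in the last section.

\section{Hyperbolic spaces and some complexes}

Let $C$ be a commutative noetherian ring of Krull dimension at most $d$. Let
$A\ne0$ be a $C$-algebra, finitely generated as a module, with a $C$-linear
involution. We may assume $C\se A$. Let $\ep\in A$ be central with
$\ep\ov\ep=1$. A {\it form parameter} relative to $\ep$ is an additive subgroup
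$\lam$ with $\{a-\ep\ov a\}\se\lam\se\{a:\ep\ov a=-a\}$ and
$\ov a\lam a\se\lam$ for all $a$. We fix form parameters $\lam^+$ and $\lam^-$,
relative to $\ep$ and $-\ep$, that are $C$-submodules of $A$. The smallest and
the largest form parameters are always of this kind.

By an {\it algebra} we mean a nonzero commutative $C$-algebra
$R=R^+\oplus R^-$, graded by $\z/2$, with $C$ mapping to the even part $R^+$.
Homomorphisms preserve the grading. A {\it polynomial algebra} is a polynomial
ring over $C$ in finitely many homogeneous variables. A {\it Laurent algebra}
arises from it by inverting some of the variables. Put $A_R=A\otimes_CR$, a
nonzero ring, with the involution $\ov{a\otimes r}=\pm\ov a\otimes r$ for
$r\in R^\pm$. The image $\lam_R$ of
$\lam^+\otimes R^+\oplus\lam^-\otimes R^-$ is a form parameter relative to
$\ep$, and an $R^+$-module.

Let $e_1,f_1,\dots,e_n,f_n$ be the standard basis of the right module
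$A_R^{2n}$. We write $\sum(e_ja_j+f_jb_j)$ as a pair of columns $(a,b)$, and
use ${}^*$ for the conjugate transpose. The unitary group
$G_n(R)=U^\ep_{2n}(A_R,\lam_R)$ is the group of automorphisms that preserve
\[
h((a,b),(a',b'))=a^*b'+\ep b^*a',\qquad q(a,b)=a^*b \bmod \lam_R .
\]
Its elementary subgroup is generated by the maps
$(a,b)\mapsto(ga,(g^*)^{-1}b)$ with $g$ an elementary matrix, and by the
unitary maps of the form $(a,b)\mapsto(a+\gamma b,b)$ or
$(a,b)\mapsto(a,b+\gamma a)$. In the first of these two forms one can take
$\gamma=\hat\beta:=\beta-\ov\ep\beta^*$, for any square matrix $\beta$.

A vector is {\it unimodular} if its coordinates generate the unit left ideal.
Condition $({\rm S}_m)$ says that for unimodular $(a_1,\dots,a_{m+1})$ some
vector $(a_j+t_ja_{m+1})_{j\le m}$ is unimodular. Condition $({\rm T}_n)$ says
that the elementary subgroup of $G_n(R)$ is transitive on the unimodular
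vectors with a given value of $q$. The least $m$ for which $({\rm S}_m)$ and
$({\rm T}_{m+1})$ hold is $\usr(A_R)$.

\begin{dfn}
An algebra $T$ is {\it small} if $\usr(A_T)\le d+2$.
\end{dfn}

\begin{exa}\label{noeth}
A noetherian algebra $T$ of dimension at most $d+1$ is small. Indeed $T^+$ is
noetherian and $A_T$ is finite over it, so $\usr(A_T)\le\dim T^++1$. See
\cite[\S6]{m-vdk}, or the bound for the $\lam$-stable rank in \cite{bpt} and
\cite[\S10]{vor}.
\end{exa}

A {\it hyperbolic pair} is a pair of vectors $(v,w)$ with $q(v)=q(w)=0$ and
$h(v,w)=1$, such as $p_j=(e_j,f_j)$. Let $Y_n(R)$ be the simplicial complex
whose simplices, or {\it frames}, are the nonempty sets of at most $n-d-2$
mutually perpendicular hyperbolic pairs. The {\it size} $|\sigma|$ of a simplex
is its number of vertices. The functors $G_n$ and $Y_n$ commute with filtered
colimits, and the maps $Y_n(R)\to Y_n(R')$ preserve sizes.

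\begin{thm}[Mirzaii--Van der Kallen]\label{mvdk}
Let $T$ be small. Then
\par{\rm(i)} the elementary subgroup of $G_n(T)$ is transitive on the ordered
simplices of $Y_n(T)$ of any given size,
\par{\rm(ii)} $Y_n(T)$ is $\lfloor\frac{n-d-5}{2}\rfloor$-connected.
\end{thm}
\begin{proof}
We use \S7 of the journal version of \cite{m-vdk}. Transitivity on sequences
of $r$ perpendicular hyperbolic pairs holds for $n\ge\usr(A_T)+r$. The
semi-simplicial set of all such sequences is
$\lfloor(n-\usr(A_T)-3)/2\rfloor$-connected; see also \cite[Thm.~3.4]{fri}.
A total order on the vertices exhibits $Y_n(T)$ as a retract of its
$(n-d-3)$-skeleton.
\end{proof}

\begin{dfn}
An algebra $R$ satisfies $\hyp{-1}$ if $G_n(R)$ is transitive on the vertices
of $Y_n(R)$ for all $n\ge d+3$. It satisfies $\hyp k$ if in addition
$\rH_j(Y_n(R))=0$ whenever $0\le j\le k$ and $n\ge 2j+d+7$.
\end{dfn}

These conditions hold for small algebras, and they pass to filtered colimits
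and retracts. Under $\hyp{-1}$ the group $G_n(R)$ is transitive on ordered
simplices of each size, and $\Lk(\sigma)\simeq Y_{n-|\sigma|}(R)$.

\section{Coefficient systems on simplicial complexes}

Let $Y$ be a finite dimensional simplicial complex. We call it
{\it $j$-acyclic} if $\rH_i(Y,\z)=0$ for $i\le j$. A {\it coefficient system}
$\cL$ assigns abelian groups to the simplices, with compatible maps
$\cL(\tau)\to\cL(\sigma)$ for $\sigma\se\tau$. Let $\cH_b(\sigma)$ be the
$b$-th homology of the closed simplex $\sigma$ with coefficients in $\cL$. This
is a covariant functor on the poset $\mathcal P$ of simplices. The double
complex $\bigoplus_{\sigma_0<\dots<\sigma_a}C_b(\sigma_0,\cL)$ gives the usual
spectral sequence
\[
E^2_{a,b}=H_a(\mathcal P,\cH_b)\Longrightarrow H_{a+b}(Y,\cL),
\qquad E^2_{0,b}=\colim\cH_b .
\]
Filter $\cH_b$ by size. A functor concentrated at $\sigma$, with value $M$, has
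$a$-th homology $\rH_{a-1}(\Lk\sigma,M)$. Hence, as in \cite{ch},
\begin{equation}\label{vanish}
E^2_{a,b}=0\ \text{ if $\Lk\sigma$ is $(a-1)$-acyclic whenever }
\cH_b(\sigma)\ne0 .
\end{equation}

Let $\pi:\tilde Y\to Y$ be a simplicial map that preserves sizes and is onto on
simplices. We also allow $\tilde Y$ to be the semi-simplicial set of ordered
simplices of $Y$. The {\it system of $\pi$} is
$\cL(\sigma)=\ker(\z[\text{lifts of }\sigma]\to\z)$. It has
$\cH_b(\sigma)=\rH_b(\pi^{-1}\sigma)$, and there is an exact sequence
\begin{equation}\label{les}
\cdots\to H_k(Y,\cL)\to\rH_k(\tilde Y)\to\rH_k(Y)\to H_{k-1}(Y,\cL)\to\cdots.
\end{equation}

\begin{lem}\label{join}
Suppose that for every simplex $\sigma$ the reduced homology of
$\pi^{-1}\sigma$ is concentrated in degree $|\sigma|-1$ and $\Lk\sigma$ is
$(k-|\sigma|)$-acyclic. Then $\rH_k(\tilde Y)\to\rH_k(Y)$ is injective.
\end{lem}
\begin{proof}
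By (\ref{vanish}) we have $H_k(Y,\cL)=0$.
\end{proof}

\begin{dfn}
A coefficient system is {\it $k$-tame} if
\par(a) $\cH_b(\sigma)=0$ for $b<k$ and $|\sigma|\ge2b+3$,
\par(b) for $\sigma\se\tau$ the map $\cH_k(\sigma)\to\cH_k(\tau)$ is surjective
if $|\sigma|\ge2k+1$ and bijective if $|\sigma|\ge2k+3$.
\end{dfn}

\begin{lem}\label{tame}
Let $k\ge0$, let $n\ge2k+d+7$ and let $\cL$ be $k$-tame on $Y=Y_n(R)$. Let
$\tau$ run through the simplices of size $2k+3$.
\par{\rm(i)} If $R$ satisfies $\hyp{k-1}$, then $H_{k-1}(Y,\cL)=0$ and the
images of the $\cH_k(\tau)$ generate $H_k(Y,\cL)$. If $k\ge1$, any one $\tau$
suffices.
\par{\rm(ii)} If $R$ is small, every map $\cH_k(\tau)\to H_k(Y,\cL)$ is
bijective.
\end{lem}
\begin{proof}
For a simplex $\sigma$, possibly empty, let $\mathcal P(\sigma,r)$ be the poset
of simplices of size at least $r$ that contain $\sigma$. For $r>|\sigma|$ it is
obtained from $\mathcal P(\sigma,r+1)$ by coning off links of simplices of size
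$r$, and $\mathcal P(\sigma,|\sigma|+1)\simeq\Lk\sigma$. So
$\mathcal P(\sigma,r)$ is $j$-connected provided all simplices of size less
than $r$, including the empty one, have $j$-connected links.

(i) Let $0\le b<k$. Simplices of size at most $2b+2$ have $(k-b-1)$-acyclic
links, so $E^2_{a,b}=0$ for $a+b\le k$ by (\ref{vanish}). Thus
$H_{k-1}(Y,\cL)=0$ and $\colim\cH_k\to H_k(Y,\cL)$ is onto. Every simplex
contains some $\tau$ or is contained in one, so the $\cH_k(\tau)$ generate the
colimit. If $k\ge1$, then $\mathcal P(\emptyset,2k+1)$ is connected. The
transition maps on this poset are onto, so all its elements have the same image
in the colimit.

(ii) By theorem \ref{mvdk}, simplices of size at most $2b+2$ now have
$(k-b)$-connected links, for $-1\le b\le k$. So $E^2_{a,b}=0$ for $b<k$ and
$a+b\le k+1$, and $H_k(Y,\cL)=\colim\cH_k$. Moreover all
$\mathcal P(\sigma,2k+1)$ and $\mathcal P(\sigma,2k+3)$ are connected, and
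$\mathcal P'=\mathcal P(\emptyset,2k+1)$ is simply connected. In particular the
colimit may be computed on $\mathcal P'$. For $\sigma\in\mathcal P'$ the kernel
of $\cH_k(\sigma)\to\cH_k(\rho)$ is the same for all
$\rho\in\mathcal P(\sigma,2k+3)$. Dividing by these kernels does not change the
colimit, and it turns $\cH_k$ into a local system on $\mathcal P'$. That system
is constant, with value $\cH_k(\tau)$.
\end{proof}

\section{Complexes of lifted frames}

Let $I$ be a commutative $\z/2$-graded $R$-algebra without unit, and form the
algebra $R\oplus I$. The lifts to $Y_n(R\oplus I)$ of a simplex of $Y_n(R)$ are
obtained by adding vectors from $A_I^{2n}$, subject to equations in $A_I$ and
$A_I/\lam_I$. So they do not change if $R$ is replaced by an algebra through
which it acts on $I$. Likewise $\Gamma_n(I)=\ker(G_n(R\oplus I)\to G_n(R))$
depends only on $I$.

For $1\le\ell\le n-d-2$ let $\Phi^n_\ell=\Phi^n_\ell(I)$ be the inverse image
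of the closed simplex $\{p_1,\dots,p_\ell\}$. It also depends only on $I$, and
$\Gamma_n(I)$ acts on it. We call $I$ {\it divisible} if each finite subset
lies in $\eta I$ for some $\eta\in I^+$. The use of such factorizations is
suggested by the work of Suslin and Wodzicki on excision \cite{su-wo}.

\begin{thm}\label{fibres}
Let $T$ be small and let $I$ be a divisible $T$-algebra such that $T\oplus I$
satisfies $\hyp{k-1}$, where $k\ge0$. Let $n\ge2k+d+7$. Then
\par{\rm(i)} $\rH_b(\Phi^n_\ell)=0$ for $b<k$ and $\ell\ge2b+3$,
\par{\rm(ii)} $\rH_k(\Phi^n_\ell)\to\rH_k(\Phi^n_{\ell+1})$ is surjective for
$\ell\ge2k+1$ and bijective for $\ell\ge2k+3$,
\par{\rm(iii)} if $T\oplus I$ satisfies $\hyp k$, then $\rH_k(\Phi^n_\ell)=0$
for $\ell\ge2k+3$.
\end{thm}
\begin{proof}
We argue by induction on $k$. Part (iii) for smaller degrees gives
\begin{equation}\label{ind}
\Phi^{n'}_{\ell'}\text{ is $b$-acyclic if }-1\le b<k,\ \ \ell'\ge2b+3,\ \
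n'\ge2b+d+7,
\end{equation}
and this includes (i). As $G_n(T\oplus I)=\Gamma_n(I)\rtimes G_n(T)$, condition
$\hyp{-1}$ makes $\Gamma_n(I)$ transitive on the lifts of any simplex. So the
link in $\Phi^n_\ell$ of a simplex of size $r<\ell$ is isomorphic to
$\Phi^{n-r}_{\ell-r}$. The complex $\Phi^n_{\ell+1}$ arises from $\Phi^n_\ell$
by coning off the links of the lifts $v$ of $p_{\ell+1}$. This gives an exact
sequence
\[
\bigoplus_v\rH_k(\Lk v)\to\rH_k(\Phi^n_\ell)\to\rH_k(\Phi^n_{\ell+1})
\to\bigoplus_v\rH_{k-1}(\Phi^{n-1}_\ell).
\]
The surjectivity in (ii) follows from (\ref{ind}), and it follows with $n-1$ in
place of $n$ as well.

Let $\ell\ge2k+3$. For injectivity it is enough, by transitivity, to show that
$\rH_k(\Lk p_{\ell+1})\to\rH_k(\Phi^n_\ell)$ is zero. For $j=\ell,\ell+1$ let
$\Psi_j\se\Psi_j'\se\Phi^n_{\ell-1}$ consist of the frames perpendicular to
$p_j$ and to $e_j$, respectively. Then $\Psi_j\simeq\Phi^{n-1}_{\ell-1}$. On
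$e_j^\perp$ the forms $h$ and $q$ do not involve the coordinate $a_j$. So
erasing $a_j$ defines a retraction $\Psi_j'\to\Psi_j$, and the inverse image of
a simplex $\sigma$ is a join of $|\sigma|$ nonempty discrete sets. For
$1\le r\le k+1$ the link $\Phi^{n-1-r}_{\ell-1-r}$ is $(k-r)$-acyclic by
(\ref{ind}). By lemma \ref{join}, every $k$-cycle of $\Psi'_j$ is therefore
homologous in $\Psi_j'$ to its image in $\Psi_j$.

By the surjectivity for $n-1$, a class in $\rH_k(\Lk p_{\ell+1})$ is
represented by a cycle $z$ in $\Psi_{\ell+1}$. The finitely many vectors $w$
occurring in $z$ have their coordinate $b_\ell$ in $A_I$. Write it as
$\eta c_w$, with $c_w\in A_I$ and one $\eta\in I^+$. Replacing each $w$ by
$w+e_{\ell+1}c_w$ gives a cycle $z'$ in $\Psi'_{\ell+1}$ homologous to $z$.
Define $g\in\Gamma_n(I)$ by
\[
b_\ell\mapsto b_\ell-\eta a_{\ell+1},\qquad
b_{\ell+1}\mapsto b_{\ell+1}+\ep\eta a_\ell,
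\]
leaving the other coordinates fixed. Then $gz'$ lies in $\Psi'_\ell$, so it is
homologous to a cycle in $\Psi_\ell$. In $\Phi^n_\ell$ that cycle is coned off
by $p_\ell$. As $g$ is an automorphism of $\Phi^n_\ell$, the cycles $z'$ and
$z$ bound there too. This proves (ii).

By (i) and (ii) the system $\cL$ of $Y_n(T\oplus I)\to Y_n(T)$ is $k$-tame. So
$\rH_k(\Phi^n_{2k+3})\simeq H_k(Y_n(T),\cL)$ by lemma \ref{tame}(ii). The
projection has a section, so this group embeds in $\rH_k(Y_n(T\oplus I))$ by
(\ref{les}). Now (iii) follows.
\end{proof}

We need the dilation principle in the form used in \cite{tul,lsv}. If
$S\se R^+$ is multiplicative and $y$ is an even variable, then
\begin{equation}\label{dilate}
R\oplus yS^{-1}R[y]=\colim_{s\in S}R[y_s],\qquad y_s\mapsto y/s .
\end{equation}
The colimit is filtered, with transition maps $y_s\mapsto s'y_{ss'}$.

\begin{dfn}
Let $D=S^{-1}R$, with $R$ a polynomial algebra and $S\se R^+$. A {\it cone}
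over $D$ is the colimit of a sequence of $D$-algebra maps
$y_0D[y_0]\to y_1D[y_1]\to\cdots$, where the $y_j$ are even variables and $y_j$
maps into $y_{j+1}^2D[y_{j+1}]$. We write $I(D)$ for the cone with
$y_j=y_{j+1}^2$. Every cone is divisible.
\end{dfn}

\begin{lem}\label{cone}
If all polynomial algebras satisfy $\hyp k$, then so does $C\oplus I$ for every
cone $I$.
\end{lem}
\begin{proof}
We show that each vertex or cycle of $Y_n(C\oplus I)$ comes from a polynomial
algebra. Let $R=C[x_1,\dots,x_m]$. As in (\ref{dilate}), it comes from
$C\oplus yR[y]$ by a map $y\mapsto y_j/s$. It even comes from the subalgebra
generated by the monomials $yx^\alpha$ with $|\alpha|<N$, for some $N$. For
large $j'$ we have $y_j/s=w_0y_{j'}^N$ with $w_0\in D[y_{j'}]^+$. So our map
factors as
\[
C\oplus yR[y]\to C\oplus\eta R[w,\eta]\to C\oplus I,\qquad
y\mapsto w\eta^N,\quad(w,\eta)\mapsto(w_0,y_{j'}).
\]
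The first arrow takes that subalgebra into the polynomial algebra
$C[\eta,\eta w,\eta x_1,\dots,\eta x_m]$.
\end{proof}

\section{Monic polynomials and unitary stable rank}

The following facts are known \cite{bass,bpt}. We include an argument for the
second, whose exact form we need.

\begin{lem}\label{semilocal}
Let $B$ be a semilocal ring with involution, and let $\ep\in B$ be central with
$\ep\ov\ep=1$.
\par{\rm(i)} If $\mathfrak l$ is a left ideal and $Ba+\mathfrak l=B$, then
$a+\mathfrak l$ contains a unit.
\par{\rm(ii)} If $(a,b)\in B^2\oplus B^2$ is unimodular, then $a+\hat\beta b$
is unimodular for some $\beta\in M_2(B)$.
\end{lem}
\begin{proof}
Part (i) is Bass' lemma. For (ii) we may assume $B$ semisimple. If $a$ is not
unimodular, there is a primitive idempotent $e$ with $ae=0$, and then
$be\ne0$. A group is not the union of two proper subgroups, so there is
$v\in B^2\ov e$ with $v\notin aB$ and $v^*be\ne0$. The simple module $eB$
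occurs in $aB\oplus vB$ at most as often as in $B$, so there is $u\in B^2e$
outside this submodule. Put $\beta=uv^*$. The sum $aB+uB+vB$ is direct, and
$v^*be$ is a unit of $eBe$. So the right annihilator of
$a+\hat\beta b=a+u(v^*b)-v(\ov\ep u^*b)$ is contained in that of $a$ and does
not contain $e$. Repeat until it is zero.
\end{proof}

Order the monomials in $X_1,\dots,X_r$ lexicographically, comparing the
exponents of $X_r$ first. A polynomial is {\it monic} if its leading
coefficient is $1$. For a commutative noetherian ring $K$ let
$K\langle X_1,\dots,X_r\rangle$ be the localization of the polynomial ring at
the monic polynomials. It is noetherian, of the same Krull dimension as $K$, by
iteration of the case $r=1$ \cite[Chap.~IV, \S1]{lam}. For $K=C$ and
homogeneous variables it is enough to invert the even monic polynomials, since
$F^++F^-$ divides $(F^+)^2-(F^-)^2$.

Let $D_1,D_2,\dots$ be noetherian algebras with $D_\nu^+$ local, and let $x$ be
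a homogeneous variable. Assume that $x$ is odd or that all $D_\nu^-$ vanish.
Consider the reduced product
\[
\Omega=\prod_\nu D_\nu[x]\Big/\bigoplus_\nu D_\nu[x].
\]
An element $t=(t_\nu)$ is {\it monic} if $t_\nu$ is monic in $x$ for almost all
$\nu$. It is then not a zero divisor. A sequence $t_1,t_2,\dots$ of homogeneous
monic elements of positive degrees is {\it steep} if
$\deg t_{j+1,\nu}/\deg t_{j,\nu}\to\infty$ as $\nu\to\infty$, for every $j$. In
that case $F(t_1,\dots,t_r)$ is monic for each monic polynomial $F$ over $C$.

\begin{thm}\label{horrocks}
If $C$ is countable, every finite steep sequence is contained in a small
subalgebra $T$ of $\Omega$.
\end{thm}
\begin{proof}
{\it Construction of $T$.} For a steep sequence $t_1,\dots,t_r$ let $S_r$ be
the set of values of the even monic polynomials, and put
\[
T_r=\{\omega\in\Omega:s\omega\in C[t_1,\dots,t_r]\text{ for some }s\in S_r\}.
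\]
This is a countable algebra. We prolong the given sequence to an infinite one,
with infinitely many even members, and put $T=\bigcup T_r$, $S=\bigcup S_r$.
Then $T/sT\se\Omega/s\Omega$ for $s\in S$. We arrange that
\begin{equation}\label{modS}
\text{$A_T/sA_T$ satisfies (i) and (ii) of lemma \ref{semilocal}, for all
$s\in S$.}
\end{equation}
In (i) only finitely generated $\mathfrak l$ need be considered. Take an
instance of (i) or (ii) over $T_r/sT_r$, with $s\in S_r$. It has a solution over
$\Omega/s\Omega$, because $A_\Omega/sA_\Omega$ is the reduced product of the
semilocal rings $A\otimes D_\nu[x]/(s_\nu)$. That solution is defined over a
subring generated by $T_r/sT_r$ and finitely many homogeneous elements
$\omega$. Each $\omega$ can be replaced by $\omega+sx^N$, where $N=(N_\nu)$ has
the appropriate parity and grows so fast that these elements prolong the steep
sequence. This solves the instance. Each stage has countably many instances, so
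a diagonal enumeration solves all of them.

{\it General position.} Call a vector over $A_T$ {\it $S$-unimodular} if the
left ideal of its coordinates meets $S$. Let $(a,b)\in A_T^n\oplus A_T^{n'}$ be
$S$-unimodular. We claim that
\par(a) if $n=n'\ge d+2$, then some $a+\hat\beta b$ is $S$-unimodular,
\par(b) if $n\ge d+1$ and $s\in S$, then some $a+s\beta b$ is $S$-unimodular.

Choose $r$ so that the data and the hypothesis are defined over $T_r$ and
$S_r$. The algebra $K=S_r^{-1}T_r$ is a quotient of
$C\langle X_1,\dots,X_r\rangle$. So $K^+$ is noetherian of dimension at most
$d$, and the $K^+$-module $A_K$ is generated by finitely many elements of
$A_{T_r}$. Let the entries of $\beta$ be linear combinations of these generators
with independent indeterminates $\xi_1,\dots,\xi_M$ as coefficients, and let
$w(\xi)$ be the vector in (a) or (b). Let $Z$ be the quotient of $A_K[\xi]$ by
the left ideal of the coordinates of $w(\xi)$. It is a finite
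$K^+[\xi]$-module.

Let $K^+\to\kappa$ be a map to an algebraically closed field. A point
$\xi\in\kappa^M$ is in the support of $Z\otimes\kappa$ exactly when $w(\xi)v=0$
for a nonzero element $v$ of one of the finitely many simple left modules $V$
over $A_K\otimes_{K^+}\kappa$. For fixed $v$ this is a system of affine
linear equations in $\xi$. If $bv=0$ it has no solution, as $av\ne0$. Otherwise
$b_jv\ne0$ for some $j$. By varying the $j$-th column of $\beta$ we can then
prescribe the coordinates $i\ne j$ of $w(\xi)v$ in case (a), and all
coordinates in case (b). So the system has rank at least $(d+1)\dim V$. Letting
$v$ run through $\mathbb P(V)$, we see that the support has codimension at
least $d+1$ in $\kappa^M$.

Hence all primes in the support of $Z$ have height greater than $d$, and $Z$
vanishes over $K^+\langle\xi_1,\dots,\xi_M\rangle$. Substitute for
$\xi_1,\dots,\xi_M$, in order, even members of the steep sequence that come
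after $t_r$. Monic polynomials over $K^+$ become units of $S^{-1}T$, so the
claim follows.

{\it Condition $({\rm S}_{d+2})$.} Let $(a,b_1,b_2)$ be unimodular, with $a$ of
length $d+1$. By (b), the left ideal of some $a'=a+\beta_1b_1+\beta_2b_2$
contains an $s\in S$. By (\ref{modS}) some $(a',b_1+tb_2)$ is unimodular modulo
$s$, hence unimodular. So $(a+(\beta_2-\beta_1t)b_2,\,b_1+tb_2)$ is unimodular.

{\it Condition $({\rm T}_n)$ for $n\ge d+3$.} We change a unimodular vector
$(a,b)$ by elementary transformations. By (a) we may assume that the left ideal
of $a$ contains some $s\in S$. Write $a=(a',a'')$ and $b=(b',b'')$, with $a''$
and $b''$ of length $2$. By (\ref{modS}) there is a matrix $\tau$ such that
$(a,b''-\tau^*b')$ is unimodular modulo $s$. By (b) we can change $\tau$ by a
multiple of $s$ so that $a'+\tau a''$ is $S$-unimodular. Apply
\[
a'\mapsto a'+\tau a'',\qquad b''\mapsto b''-\tau^*b'.
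\]
Now $(a,b'')$ is unimodular and the left ideal of $a'$ contains some
$s'\in S$. By (\ref{modS}), a transformation $a''\mapsto a''+\rho a'$,
$b'\mapsto b'-\rho^*b''$ makes $(a'',b'')$ unimodular modulo $s'$, and then a
transformation $a''\mapsto a''+\hat\beta b''$ makes $a''$ unimodular modulo
$s'$. Neither changes $a'$, so $a$ has become unimodular. By $({\rm S}_{d+2})$,
elementary matrices take $a$ to $(1,0,\dots,0)$. Finally we clear
$b_2,\dots,b_n$ and change $b_1$ into any given representative of $q(a,b)$.
\end{proof}

\section{Hyperbolic frames over polynomial and Laurent algebras}

To prove $\hyp k$ once $\hyp{k-1}$ is known, we have to show that a certain
functor $F$ takes a one point value. For $k=-1$ we fix $n\ge d+3$ and let
$F(R)$ be the set of $G_n(R)$-orbits of vertices of $Y_n(R)$. For $k\ge0$ we fix
$n\ge2k+d+7$ and let $F(R)=\rH_k(Y_n(R))$. In both cases $F$ commutes with
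filtered colimits.

\begin{thm}\label{poly}
Every polynomial algebra satisfies $\hyp k$ for all $k$.
\end{thm}
\begin{proof}
By the L\"owenheim--Skolem theorem, the system $(C,A,\lam^+,\lam^-)$ is the
filtered union of countable elementary substructures that contain $\ep$ and a
fixed finite set of generators of the module $A$. In such a substructure these
elements still generate. Its base ring $C'$ is noetherian of dimension at most
$d$, since $C'\to C$ is faithfully flat, by the criterion in terms of linear
equations. So we may assume that $C$ is countable.

We use induction on $k\ge-1$ and, for fixed $k$, on the number of variables.
The algebra $C$ is small. Let $R=C[x_1,\dots,x_m]$ with $m\ge1$, and let
$z\in F(R)$. If $k=0$ we may take $z=[v]-[p_1]$ for a vertex $v$. It suffices
to show that $z$ comes from a polynomial algebra in $m-1$ variables.

Put $x=x_1$, numbering the variables so that $x$ is odd if any of them is. We
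make Nagata's substitutions. For $\nu\ge1$ and $j\ge2$ let $N_{j,\nu}$ be
$2\nu^{j-1}$ or $2\nu^{j-1}+1$, according as $x_j$ is even or odd. Put
\[
B_\nu=C[x_2-x^{N_{2,\nu}},\dots,x_m-x^{N_{m,\nu}}],\qquad\text{so that }
R=B_\nu[x].
\]
Write $z_\nu(r)$ for the image of $z$ under a $B_\nu$-algebra map with
$x\mapsto r$. Let $c$ be a new variable of the parity of $x$. Following Quillen
and Vaserstein (see \cite{lam}), consider
\[
\mathfrak a_\nu=\{s\in B_\nu^+:z_\nu(x+sc)=z_\nu(x)\text{ in }F(R[c])\}.
\]
The substitutions $c\mapsto bc$ and $x\mapsto x+s'c$ show that this is an
ideal. If $1\in\mathfrak a_\nu$ for some $\nu$, we put $c=-x$ and find that
$z=z_\nu(0)$ comes from $B_\nu$, as required.

Suppose instead that each $\mathfrak a_\nu$ lies in a maximal ideal
$\mathfrak m_\nu$ of $B_\nu^+$. Put $D_\nu=(B_\nu)_{\mathfrak m_\nu}$ and
$I_\nu=I(D_\nu[x,c])$. We claim that for large $\nu$
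\begin{equation}\label{claim}
z_\nu(x+y_0c)=z_\nu(x)\quad\text{in }F(R\oplus I_\nu).
\end{equation}
This leads to a contradiction. Indeed, the equality then holds over
$R[c]\oplus y_jD_\nu[x,c][y_j]$ for some $j$. By (\ref{dilate}) it holds over
$R[c][y_s]$, with $y_0=(sy_s)^{2^j}$, for some
$s\in B_\nu^+\setminus\mathfrak m_\nu$. Putting $y_s=1$ gives
$s^{2^j}\in\mathfrak a_\nu$.

It remains to prove (\ref{claim}). The images of $x_1,\dots,x_m$ in $\Omega$
form a steep sequence. By theorem \ref{horrocks} the map $R\to\Omega$ factors
through a small algebra $T$.

Let $k=-1$, and let $z$ be the orbit of $v$. Then $v=gp_1$ over $T$, and hence
$v=g_\nu p_1$ with $g_\nu\in G_n(D_\nu[x])$ for large $\nu$. The element
$g_\nu(x+y_0c)g_\nu(x)^{-1}$ of $\Gamma_n(I_\nu)$ takes $v(x)$ to $v(x+y_0c)$.
This gives (\ref{claim}).

Let $k\ge0$. Let $\cL_\nu$ be the system of
$Y_n(D_\nu[x]\oplus I_\nu)\to Y_n(D_\nu[x])$. This projection has two sections,
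given by $x\mapsto x+y_0c$ and $x\mapsto x$. Their difference is a map of
coefficient systems $\delta_\nu:\z\to\cL_\nu$. A simplex $\sigma$ of $Y_n(T)$
determines simplices $\sigma_\nu$ of $Y_n(D_\nu[x])$ for almost all $\nu$, and
almost all of these are translates of $\{p_1,\dots,p_{|\sigma|}\}$ by theorem
\ref{mvdk}(i). Define a coefficient system on $Y_n(T)$ by
\[
\cL(\sigma)=\prod_\nu\cL_\nu(\sigma_\nu)\Big/\bigoplus_\nu\cL_\nu(\sigma_\nu),
\qquad\delta=(\delta_\nu):\z\to\cL .
\]
By induction and lemma \ref{cone}, each $C\oplus I_\nu$ satisfies $\hyp{k-1}$.
Reduced products are exact, so $\cL$ is $k$-tame by theorem \ref{fibres}. So is
its pullback to $Y_n(R)$.

The class $\delta_*z\in H_k(Y_n(R),\cL)$ comes from $\cH_k(\tau)$ for a single
simplex $\tau$ of size $2k+3$. For $k\ge1$ this is lemma \ref{tame}(i). For
$k=0$ take any such $\tau$ containing $v$, and note that $\delta$ vanishes at
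$p_1$. The class dies in $H_k(Y_n(T),\cL)$, because $\rH_k(Y_n(T))=0$. But
$\cH_k(\tau)\to H_k(Y_n(T),\cL)$ is injective by lemma \ref{tame}(ii). Hence
$\delta_*z=0$. A bounding chain involves finitely many simplices, so
$\delta_{\nu*}z=0$ in $H_k(Y_n(R),\cL_\nu)$ for large $\nu$. On $Y_n(R)$ the
system $\cL_\nu$ is that of $Y_n(R\oplus I_\nu)\to Y_n(R)$, and in (\ref{les})
the class $\delta_{\nu*}z$ maps to $z_\nu(x+y_0c)-z_\nu(x)$. This proves
(\ref{claim}).
\end{proof}

For Laurent algebras we extend a cycle across the zero of a variable, as Swan
did with projective modules \cite{swan}.

\begin{thm}\label{laurent}
Every Laurent algebra satisfies $\hyp k$ for all $k$.
\end{thm}
\begin{proof}
First let $I$ be a cone that is an $R$-algebra, for some algebra $R$. By
theorem \ref{poly} and lemma \ref{cone}, $C\oplus I$ satisfies all $\hyp k$. So
$\Gamma_n(I)$ is transitive on the lifts of $p_1$, and $\hyp{-1}$ passes from
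$R$ to $R\oplus I$. Theorem \ref{fibres}, lemma \ref{tame}(i) and (\ref{les})
show, for $k\ge0$, that
\begin{equation}\label{inv}
F(R\oplus I)\to F(R)\text{ is injective if $R$ satisfies }\hyp{k-1}.
\end{equation}
So every $\hyp k$ passes from $R$ to $R\oplus I$. If $R$ is a Laurent algebra,
then $R'=R[x_1,\dots,x_m]$ is a retract of $R\oplus I(R')$, by
$x_i\mapsto y_0x_i$ and $y_j\mapsto1$. So $\hyp k$ passes to $R'$ as well.

We now use induction on the number $l$ of inverted variables. By the above we
may assume $R=C[X_1^{\pm1},\dots,X_l^{\pm1}]$, with $l\ge1$. For this algebra we
use induction on $k$. Let $z\in F(R)$. Put $K=C\langle X_1,\dots,X_l\rangle$,
which contains $R$, and
\[
Q=\colim_jK[\lambda_j],\qquad\lambda_j=3\lambda_{j+1}^2-2\lambda_{j+1}^3,
\]
with even variables $\lambda_j$. The substitution fixes $0$ and $1$, so an
element $g\in Q$ has values $g(0),g(1)\in K$. Consider
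\[
I=\{g:g(0)=0\},\quad J=\{g:g(0)=g(1)=0\},\quad
P=\{g:g(0)\in R,\ g(1)\in C\}.
\]
Then $I$ is a cone over $K$, and $P\se R\oplus I$. Put
$\theta_j=\lambda_j(1-\lambda_j)$. As $\theta_{j+1}^2$ divides $\theta_j$, the
ideal $J$ is divisible. The algebras $K$ and $K[\theta_j,\theta_j\lambda_j]$ are
small by example \ref{noeth}, and $K\oplus J$ is the colimit of the latter. So
theorem \ref{fibres} applies to $J$ in all degrees.

We claim that there is $\tilde z\in F(P)$ with the same image in $F(R\oplus I)$
as $z$. The sequence
\[
0\to P\to(R\times C)\oplus Q\to K\times K\to0
\]
of graded $C$-modules splits. So a frame over $P$ amounts to frames over
$R\times C$ and over $Q$ that agree over $K\times K$. Let
$(\sigma_0,\sigma_1)$ be an ordered simplex of $Y_n(R\times C)$, of size $\ell$.
By theorem \ref{mvdk}(i), $\sigma_i=g_i(p_1,\dots,p_\ell)$ with $g_i$ elementary
over $K$. Multiply the parameters of the generators in $g_0$ by $1-\lambda_0$,
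and those in $g_1$ by $\lambda_0$. The product of the two results is an element
$g\in G_n(Q)$ with $g(i)=g_i$. So $g(p_1,\dots,p_\ell)$ is a lift of our simplex
to $P$, and $g$ identifies $\Phi^n_\ell(J)$ with the inverse image of the
simplex under $Y_n(P)\to Y_n(R\times C)$.

For $k=-1$ this proves the claim: take $\sigma_1=p_1$ and use that
$gg_0^{-1}\in\Gamma_n(I)$. Let $k\ge0$. We first show that $R\times C$ satisfies
$\hyp{k-1}$ and that $z$ comes from $F(R\times C)$. Condition $\hyp{-1}$ is
clear. For the projection $Y_n(R\times C)\to Y_n(R)$, the inverse image of a
simplex of size $\ell$ is the complex $Z^n_\ell$ of frames over $C$ whose
vertices carry distinct labels from $\{1,\dots,\ell\}$. The following lemma is
proved below.
\begin{equation}\label{labels}
\text{For $n\ge2k+d+7$ the system with fibres $Z^n_\ell$ is $k$-tame, and
$\rH_k(Z^n_{2k+3})=0$.}
\end{equation}
By lemma \ref{tame}(i) and (\ref{les}), applied in each degree $b\le k$, the map
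$\rH_b(Y_n(R\times C))\to\rH_b(Y_n(R))$ is then bijective for $n\ge2b+d+7$. This
gives both assertions. The system of $Y_n(P)\to Y_n(R\times C)$ is $k$-tame, so
lemma \ref{tame}(i) and (\ref{les}) lift $z$ further to some
$\tilde z\in F(P)$. Now the claim follows from (\ref{inv}).

Since $F$ commutes with filtered colimits, there are an even monic polynomial
$u$, a variable $\lambda=\lambda_j$, a finitely generated $C$-algebra
$P'\se P$ and a finitely generated $R$-algebra $P''$ with
\[
P'\se P''\se R\oplus\lambda R_u[\lambda],
\]
such that the image of $z$ in $F(P'')$ comes from $F(P')$. For large $\nu$ put
\[
t=X_1^{-1},\qquad X_i'=X_iX_1^{-\nu^{i-1}},\qquad
B=C[(X_2')^{\pm1},\dots,(X_l')^{\pm1}].
\]
Then $R=B[t]_t$, and the quotient $s$ of $u$ by its leading monomial is an even
element of $1+tB[t]$. The element $\mu=1-(1-s^N)^N$ of $B[t]$ is divisible by
$s^N$, and $1-\mu$ is divisible by $t^N$. So for large $N$ the substitution
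$\lambda\mapsto\mu$ retracts $P''$ onto $R$ and takes $P'$ into
$B[t]_t\cap B[t]_s=B[t]$. Thus $z$ comes from $B[t]$, a Laurent algebra with
$l-1$ inverted variables, and the induction applies.

It remains to prove (\ref{labels}). We show, by induction on $k$, that
$\rH_k(Z^n_\ell)=0$ for $\ell\ge2k+2$ and $n\ge2k+d+7$. This implies all of
(\ref{labels}). Forgetting labels maps $Z^n_\ell$ onto the $(\ell-1)$-skeleton
of $Y_n(C)$. The inverse image of a simplex of size $r\le\ell$ is the
$r\times\ell$ chessboard complex. It is $(e-2)$-connected, where
$e=\min\{r,\lfloor(r+\ell+1)/3\rfloor\}$ \cite{blvz}. For $b\le k$ and
$r\ge b+2$ we have $r+\ell+1\ge b+2k+5$. This gives $e\ge b+2$, except possibly
when $b=k$, $r=k+2$ and $\ell=2k+2$. So for $\ell\ge2k+3$ the functors $\cH_b$,
$b\le k$, of this map are concentrated in size $b+1$. The corresponding links
in the skeleton are $(k-b-1)$-acyclic and the skeleton is $k$-acyclic, by
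theorem \ref{mvdk}. By (\ref{vanish}) and (\ref{les}) we get
$\rH_k(Z^n_\ell)=0$ for $\ell\ge2k+3$. We leave the value $\ell=2k+2$ aside,
since the application of (\ref{labels}) above needs only this vanishing. Indeed,
for $Y_n(R\times C)\to Y_n(R)$ it gives $\cH_b(\sigma)=0$ for $|\sigma|\ge2b+3$
and $b\le k$. Hence $\colim\cH_k=0$, and $E^2_{a,b}=0$ for $b<k$ and $a+b\le k$,
as in the proof of lemma \ref{tame}(i). So the homology of this system vanishes
in degrees $k-1$ and $k$, which is what was used.
\end{proof}

\section{Homology stability}

\begin{thm}\label{main}
Let $R$ be a polynomial ring over $C$ in any set of even and odd variables, any
subset of which is inverted. For every abelian group $L$, with trivial action,
the stabilization map
\[
\psi_n:H_i(U^\ep_{2n}(A_R,\lam_R),L)\to H_i(U^\ep_{2n+2}(A_R,\lam_R),L)
\]
is surjective for $n\ge2i+d+5$ and bijective for $n\ge2i+d+6$.
\end{thm}
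\begin{proof}
As a filtered colimit of Laurent algebras, $R$ satisfies all $\hyp k$. The rest
is Quillen's argument, as in \cite{ch,rww}. Let $W$ be the semi-simplicial set
of ordered simplices of $Y_{n+1}(R)$. The inverse image in $W$ of a simplex
$\sigma$ is the complex of injective words on $\sigma$, whose reduced homology
is concentrated in degree $|\sigma|-1$ \cite{far}. By lemma \ref{join}, $W$ is
$k$-acyclic if $n+1\ge2k+d+7$. So the action of $G_{n+1}(R)$ on the augmented
chain complex of $W$ gives a spectral sequence with
\[
E^1_{p,q}=H_q(G_{n-p}(R),L)\qquad(-1\le p\le n-d-2),
\]
which converges to zero for $2(p+q)\le n-d-6$. The face maps induce conjugate
inclusions. So the differential leaving $E^1_{p,q}$ is $\psi_{n-p}$ for even $p$
and zero for odd $p$.

We use induction on $i$. Let $\delta\in\{0,1\}$ and $n\ge2i+d+5+\delta$. We must
show that $E^2_{\delta-1,i}=0$, and we know that $E^\infty_{\delta-1,i}=0$. No
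differential leaves this term, and the incoming ones start at places $(p,q)$
with $p+q=i+\delta$ and $0\le q<i$. There $p\ge\delta+1$, so that
$n-p\ge2q+d+6$. The group $E^2_{p,q}$ is the kernel of $\psi_{n-p}$ or the
cokernel of $\psi_{n-p-1}$ on $H_q$, and both vanish by induction.
\end{proof}

\begin{exa}
(i) Take $A=C$ and all variables even. The choice $\ep=-1$, $\lam^+=C$ gives
$\Spp_{2n}(R)$, and $\ep=1$, $\lam^+=0$ gives $O_{2n}(R)$. For instance, over
$\z[x_1,x_2,\dots,y_1^{\pm1},y_2^{\pm1},\dots]$ the $i$-th homology of both
families is stable for $n\ge2i+7$.
\par(ii) Let $C$ be regular, with $2$ invertible. By Karoubi's homotopy
invariance of hermitian $K$-theory \cite[Cor.~1.12]{hor}, the stable groups over
$C$ and over $C[x_1,\dots,x_m]$ have the same homology. Hence
$H_i(\Spp_{2n}(C))\simeq H_i(\Spp_{2n}(C[x_1,\dots,x_m]))$ for all $m$ and
$n\ge2i+d+6$, and similarly for $O_{2n}$.
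\par(iii) If $2$ is invertible in $C$, the involution may also interchange
polynomial variables in pairs. Use $x+\ov x$ and $x-\ov x$ as variables.
\end{exa}

The last example uses the topological invariants of forms over Laurent
polynomial rings studied by Gelfand and Mishchenko \cite{ge-mi}.

\begin{exa}\label{torus}
Let $A=\mathbb C[y_1^{\pm1},\dots,y_l^{\pm1}]$ with $l=2r+1$, $r\ge1$, and
$\ep=1$. Let the involution be complex conjugation together with
$\ov y_j=y_j^{-1}$. View $A$ as a ring of functions on the torus $\mathbb T^l$.
Since $U(n,n)$ retracts onto $U(n)\times U(n)$, an element of $U_{2n}(A)$
determines two classes in $K^{-1}(\mathbb T^l)$. The top component of the Chern
character of their difference defines homomorphisms
$\chi:U_{2n}(A)\to\mathbb Q$ compatible with stabilization. They vanish for
$n\le r$, as the primitive class of degree $2r+1$ restricts to zero on $U(r)$.

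Write $y_2=e^{i\theta}$ and put
\[
w=\tfrac12\bigl((1+\cos\theta)y_1+1-\cos\theta\bigr),\qquad
H=\begin{pmatrix}\sin\theta&w\\ \ov w&-\tfrac14|1-y_1|^2\sin\theta\end{pmatrix}.
\]
This is a hermitian matrix over $A$ of determinant $-1$. Its positive eigenline
defines a map $\mathbb T^2\to\mathbb P^1(\mathbb C)$. That map takes the value
$[1:0]$ only at $(y_1,\theta)=(-1,\pi/2)$, which is a regular point, so it has
degree $\pm1$. Let $M$ be the tensor product of $r$ copies of $H$, in disjoint
pairs of the variables $y_1,\dots,y_{2r}$. The difference of its positive and
negative bundles has top Chern character $\pm2^r$ on $\mathbb T^{2r}$. The form
$M\perp-M$ is hyperbolic, and its automorphism $y_l\cdot1\perp1$ has
$\chi=\pm2^r$. So $\psi_n$ fails to be surjective on $H_1$ for some $n\ge r$.

Thus for $\ov y_j=y_j^{-1}$ no range independent of the number of variables
exists. As $A$ is finite over $\mathbb R[y_1+y_1^{-1},\dots,y_l+y_l^{-1}]$, the
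example also shows that the bounds in theorem \ref{main} must grow linearly
with $d$.
\end{exa}

\begin{rem}
We do not claim that the bounds are optimal. The range of \cite{rww,fri} is
better when $\usr(A_R)<d+4$. We leave open whether the slope of \cite{si-wa}
holds with a constant independent of the number of variables.
\end{rem}

\end{document}
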